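# Sharp Largest-Weight Bounds for Dirichlet Process Mixtures: Every Threshold and Every Hyperprior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperprior on the Dirichlet process concentration parameter determines the probability that some component holds more than a fraction $t$ of the population. For $t\ge1/2$, Lee (2026) placed this probability between $S$ and $S/t$, where $S$ is the size-biased tail at $t$. We find its exact range for every $t\in(0,1)$. A point-mass hyperprior is the unique maximizer, and every other attainable value comes from exactly one Gamma hyperprior. We also find the exact range when the analyst instead specifies the size-biased tail at any other threshold, the expected cluster count, or the co-clustering probability. The proofs show that the density-like function $-\partial_\alpha\Pr(W_{\max}>t\mid\alpha)$ is log-concave in the concentration parameter $\alpha$. Finally, we determine which count means and variances a Gamma hyperprior can match, and prove that the match is unique.

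## 1. Introduction

An analyst who models site effects or latent traits with a Dirichlet process mixture may want to know whether the prior lets one component dominate the population. The direct measure is the tail of the largest weight, $W_{\max}$. Hyperpriors are usually elicited through simpler quantities, such as the cluster count (Dorazio, 2009) or the size-biased weights (Vicentini & Jermyn, 2025). It is therefore useful to know exactly what those quantities imply about dominance.

For a fixed concentration parameter, the law of $W_{\max}$ is classical (Watterson, 1976; Handa, 2009). The law of a size-biased weight $W_{\mathrm{SB}}$ determines the expected number of weights in any interval (Pitman & Yor, 1996), and hence the law of $W_{\max}$ above $1/2$. Lee (2026, Proposition 1) used this connection to show that

$$
S\le\Pr(W_{\max}>t)\le S/t,\qquad S=\Pr(W_{\mathrm{SB}}>t),\quad t\ge1/2, \tag{1.1}
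$$

under any hyperprior. Lee also bounded the variance of the cluster count from below at a given mean. Other work on the role of the concentration parameter treats large-parameter asymptotics (Dawson & Feng, 2006) or the mean of $W_{\max}$ (Mendonça & Negret, 2026). We know of no earlier sharpening of (1.1).

The upper bound in (1.1) uses no property specific to the Dirichlet process, and at $t=1/2$ it is uninformative once $S\ge1/2$. Sharpening it is hardest below $1/2$. There, several weights can exceed $t$, and the conditional tail is an alternating sum of multiple integrals whose length grows as $t$ decreases.

In this paper we obtain the optimal bounds at all thresholds. We express the derivative of the conditional tail through a nonnegative functional of a Poisson process. Monotonicity of that functional gives the sharp form of (1.1). A correlation inequality then gives log-concavity, which yields sharp bounds for a broad class of elicited quantities.

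Section 2 states the main results. Section 3 treats other elicited quantities and Gamma calibration, and Section 4 discusses limitations. Appendices A–C contain the proofs.

## 2. The Largest Weight and the Concentration Parameter

### 2.1 Setup and Notation

Given $\alpha>0$, the weights are $w_k=v_k\prod_{j<k}(1-v_j)$, with independent $v_j\sim\mathrm{Beta}(1,\alpha)$. A *hyperprior* is any probability law for $\alpha$ on $(0,\infty)$. We write $\mathrm{Gamma}(a,b)$ for shape $a$ and rate $b$. The two conditional tails are

$$
\Pr(W_{\mathrm{SB}}>r\mid\alpha)=(1-r)^\alpha,\qquad H_t(\alpha)=\Pr(W_{\max}>t\mid\alpha).
$$

We extend $H_t$ by its limits $H_t(0)=1$ and $H_t(\infty)=0$. It can be evaluated from the inclusion–exclusion formula (see Handa, 2009)

$$
H_t(\alpha)=\sum_{1\le k<1/t}\frac{(-1)^{k-1}\alpha^k}{k!}\int_{x_i>t,\ \sum x_i<1}\Bigl(1-\sum_{i=1}^k x_i\Bigr)^{\alpha-1}\prod_{i=1}^k\frac{dx_i}{x_i},
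$$

which our proofs do not use. For $t\ge1/2$ only the first term is present.

The number of clusters among $J$ units, $K_J$, has conditional mean and variance

$$
\kappa_J(\alpha)=\sum_{i=0}^{J-1}\frac{\alpha}{\alpha+i},\qquad v_J(\alpha)=\sum_{i=1}^{J-1}\frac{\alpha i}{(\alpha+i)^2}.
$$

### 2.2 Sharp Bounds from the Size-Biased Tail

**Theorem 1 (Sharp bounds on the largest weight).** *Let $0<t\le r<1$ and $0<S<1$, and put $\alpha_S=\log S/\log(1-r)$. Every hyperprior with $\Pr(W_{\mathrm{SB}}>r)=S$ satisfies*

$$
S<\Pr(W_{\max}>t)\le H_t(\alpha_S). \tag{2.1}
$$

*Equality holds if and only if the hyperprior is the point mass at $\alpha_S$. Each value strictly between the two bounds is attained by exactly one Gamma hyperprior with $\Pr(W_{\mathrm{SB}}>r)=S$. When $r=t$, we have $H_t(\alpha_S)<\min\{1,S/t\}$.*

Thus the upper bound in (1.1) can be strictly improved at every $S$ and $t$. The bounds in (2.1) cannot be improved, even within the Gamma family.

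The proof shows that $S\mapsto H_t(\alpha_S)$ is strictly concave (Appendix C). When $r=t$, the two bounds in (1.1) are the chord of this curve and its tangent at the origin.

### 2.3 The Shape of the Conditional Tail

Theorem 1 rests on part (a) of the next result. Section 3.1 uses part (b).

**Theorem 2 (Monotonicity and log-concavity).** *For every $t\in(0,1)$, the function $H_t$ is continuously differentiable on $(0,\infty)$. Write*

$$
-H_t'(\alpha)=(1-t)^\alpha\phi_t(\alpha),\qquad c_t=-\log(1-t).
$$

*(a) The function $\phi_t$ is positive and strictly increasing, with limit $c_t/t$ at infinity.*

*(b) The function $\phi_t$ is log-concave, and hence so is $-H_t'$.*

To prove the theorem, we view the weights as gaps between Poisson points and increase $\alpha$ by adding points. One new point can bring all gaps down to at most $t$ only when exactly one gap is too long. Deleting a length $t$ from that gap produces the factor $(1-t)^\alpha$. What remains is the expectation of a functional that increases when points are added (Appendix A). For part (b), we weight the Poisson law by this functional and show that forcing a point at any location cannot increase the expected number of points below it (Appendix B).

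## 3. Other Anchors and Gamma Calibration

### 3.1 The Exact Range for a General Anchor

We call $q$ an *anchor* if $q(\alpha)=\int e^{-\alpha x}\,\lambda(dx)$ for some probability law $\lambda$ on $(0,\infty)$. An anchor decreases strictly from $q(0)=1$ to $q(\infty)=0$. Table 1 gives four examples, with $J\ge2$. Their laws $\lambda$ are, in order, a point mass, an exponential law, a mixture of exponential laws, and a convolution of exponential laws.

**Table 1.** Elicited quantities of the form $\mathrm E\,q(\alpha)$

| Quantity | $q(\alpha)$ |
|---|---|
| $\Pr(W_{\mathrm{SB}}>r)$, for any $r\in(0,1)$ | $(1-r)^\alpha$ |
| Probability that two units share a cluster | $1/(1+\alpha)$ |
| $\{J-\mathrm E(K_J)\}/(J-1)$ | $(J-1)^{-1}\sum_{i=1}^{J-1}i/(\alpha+i)$ |
| $\Pr(K_J=1)$ | $\prod_{i=1}^{J-1}i/(\alpha+i)$ |

**Theorem 3 (Exact range for every anchor).** *Let $q$ be an anchor, let $t,S\in(0,1)$, and let $q(\alpha_S)=S$. Over all hyperpriors with $\mathrm E\,q(\alpha)=S$, the values of $\Pr(W_{\max}>t)$ form an interval with endpoints*

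$$
1-(1-S)\max_{\alpha_S\le\alpha\le\infty}\frac{1-H_t(\alpha)}{1-q(\alpha)}
\qquad\text{and}\qquad
S\max_{0\le\alpha\le\alpha_S}\frac{H_t(\alpha)}{q(\alpha)}. \tag{3.1}
$$

*Both ratios are unimodal in $\alpha$.*

This covers the case $r<t$ omitted from Theorem 1. In that case $H_t(\alpha)/(1-r)^\alpha\to0$ as $\alpha\to\infty$, so $H_t(\alpha_S)<S$ for small $S$. The restriction $r\ge t$ in Theorem 1 is therefore necessary.

For a count judgment $\mathrm E(K_J)=\mu$, let $\kappa_J(\alpha^*)=\mu$. Theorem 3 gives the optimal lower bound

$$
\Pr(W_{\max}>t)\ge1-(\mu-1)\max_{\alpha^*\le\alpha\le\infty}\frac{1-H_t(\alpha)}{\kappa_J(\alpha)-1}. \tag{3.2}
$$

### 3.2 Existence and Uniqueness of the Count Calibration

Lee (2026, Appendix A) proved that $\mathrm{Var}(K_J)\ge v_J(\alpha^*)$ whenever $\mathrm E(K_J)=\mu$. The attainability of a larger variance was left to numerical calibration. The Gamma argument for Theorem 1 settles this question too.

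**Theorem 4 (Feasible count moments).** *Let $J\ge3$, $1<\mu<J$ and $\kappa_J(\alpha^*)=\mu$. A Gamma hyperprior with $\mathrm E(K_J)=\mu$ and $\mathrm{Var}(K_J)=\sigma^2$ exists if and only if*

$$
v_J(\alpha^*)<\sigma^2<(\mu-1)(J-\mu).
$$

*When it exists, it is unique.*

### 3.3 Worked Example

Table 2 compares the upper bounds at the majority threshold. It includes the values 0.25 and 0.40 that Lee (2026) used as a hard bound and as a trigger for refinement.

**Table 2.** Upper bounds on $\Pr(W_{\max}>0.5)$, rounded to three decimals

| $\Pr(W_{\mathrm{SB}}>0.5)$ | Bound (1.1) | Sharp bound (2.1) |
|---|---|---|
| 0.125 | 0.250 | $3\log2-15/8\approx0.204$ |
| 0.250 | 0.500 | $2\log2-1\approx0.386$ |
| 0.400 | 0.800 | $0.580$ |
| 0.500 | 1.000 | $\log2\approx0.693$ |

Suppose instead that an analyst expects five clusters among 100 units. At $t=1/2$, numerical evaluation puts the maximum in (3.2) at about 0.083, near $\alpha=2$. The smallest possible probability of a majority component is then about 0.67. No change in the family or spread of the hyperprior can lower it without changing the expected count.

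## 4. Discussion

### 4.1 Choosing and Reporting the Hyperprior

Theorem 3 lets an analyst check a dominance judgment against a count or weight judgment before choosing a parametric family. If the desired probability lies outside the endpoints (3.1), one of the judgments or the Dirichlet process itself must change. Theorems 1 and 4 identify two pairs of judgments that determine a Gamma hyperprior uniquely. In both cases, Lemma C.1 reduces calibration to two nested monotone equations in one variable each.

### 4.2 Limitations and Future Directions

Our largest-weight bounds condition on one elicited quantity. We have not determined the range over all hyperpriors when several are fixed together. The results concern population weights under the Dirichlet process. They do not cover the largest observed share in a finite sample or the Pitman–Yor process.

## Appendix A. A Positive Formula for the Derivative

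In Appendices A and B we fix $t\in(0,1)$ and put

$$
u=1/t,\qquad m=u-1,\qquad \nu(dy)=dy/y.
$$

Thus $m/u=1-t$.

### A.1 A Functional of Point Configurations

A *configuration* is a nonincreasing sequence of nonnegative numbers tending to zero. We identify a set of points with its decreasing list, padded with zeros if the set is finite. A configuration is *admissible* if consecutive terms differ by at most one. We write $\chi$ for the indicator of admissibility.

Let

$$
\theta(y)=\frac{y}{1+y},\qquad h(y)=(1+y)\log(1+y)-y\log y .
$$

The function $h$ is continuous and strictly increasing, with $h(0)=0$. For a configuration $(z_1,z_2,\ldots)$, put $\pi_0=1$ and $\pi_k=\theta(z_1)\cdots\theta(z_k)$, and define

$$
V(z_1,z_2,\ldots)=\sum_{k\ge1}\pi_{k-1}\{1-\theta(z_k)\}h(z_k). \tag{A.1}
$$

If each $z_k$ is marked independently with probability $1-\theta(z_k)$, then $V=\mathrm E\,h(M)$, where $M$ is the largest marked term. Hence $0\le V\le h(z_1)$. Adding a new positive point to a set strictly increases $V$, because it cannot lower $M$ and raises it with positive probability.

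Separating the first term of (A.1) gives

$$
V(z_1,z_2,\ldots)=\log(1+z_1)+\theta(z_1)\{V(z_2,\ldots)-\log z_1\}, \tag{A.2}
$$

with $0\log0=0$. By induction, for $z_0>0$ and $i\ge1$,

$$
V(z_1,z_2,\ldots)-\log z_0=\sum_{k=0}^{i-1}\pi_k\log\frac{1+z_{k+1}}{z_k}+\pi_i\{V(z_{i+1},\ldots)-\log z_i\}. \tag{A.3}
$$

The last term tends to zero as $i\to\infty$, since $\pi_i\le z_i\to0$. If $(z_0,z_1,\ldots)$ is admissible, every summand is nonnegative. Therefore

$$
V(z_1,z_2,\ldots)\ge\log z_0\quad\text{whenever }(z_0,z_1,\ldots)\text{ is admissible}. \tag{A.4}
$$

For a set of points $\eta\subset(0,m)$, define

$$
Q(\eta)=\chi(\{m\}\cup\eta)\,\{V(\eta)-\log m\}.
$$

By the preceding facts, $Q$ is nondecreasing under inclusion, and

$$
0\le Q\le h(m)-\log m=c_t/t.
$$

### A.2 Deleting a Unit of Length

Let $x_1>x_2>\cdots$ be a Poisson process of intensity $\alpha\nu$ on $(0,x_0)$. The ratios $x_k/x_{k-1}$ are independent $\mathrm{Beta}(\alpha,1)$ variables, so the gaps divided by $x_0$ have the stick-breaking law. This is the classical scale-invariant representation (see Arratia et al., 2003). The first $k+1$ points have density

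$$
\frac{\alpha^{k+1}}{x_1\cdots x_{k+1}}\Bigl(\frac{x_{k+1}}{x_0}\Bigr)^{\alpha}. \tag{A.5}
$$

Given these points, the others form a Poisson process of intensity $\alpha\nu$ on $(0,x_{k+1})$.

**Lemma A.1 (Derivative formula).** *Let $\eta_\alpha$ be a Poisson process of intensity $\alpha\nu$ on $(0,m)$, and let $\phi(\alpha)=\mathrm E\,Q(\eta_\alpha)$. Then*

$$
1-H_t(\alpha)=\int_0^\alpha(1-t)^\gamma\phi(\gamma)\,d\gamma .
$$

*Proof.* We begin with the Poisson version of Russo's pivotal-point argument. Take a Poisson process on $(0,u)\times(0,\infty)$ with intensity $\nu(dx)\,d\gamma$. Regard $\gamma$ as an arrival time, and let $\xi_\gamma$ consist of $u$ and the positions that have arrived by time $\gamma$. Then

$$
1-H_t(\alpha)=\Pr(\xi_\alpha\text{ is admissible}).
$$

Suppose that $\xi_\alpha$ is admissible, and let $x_*$ be its smallest element exceeding one. For $\gamma\le\alpha$, the set $\xi_\gamma$ is admissible exactly when each of its elements $x>1$ has another element in $[x-1,x)$. This condition depends only on the finitely many arrivals in $[x_*-1,u)$, and it fails before the first of them. It is also preserved by later arrivals. Hence exactly one arrival makes the configuration admissible.

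The Mecke equation (Last & Penrose, 2017, Theorem 4.1) states that a Poisson process $\mathcal N$ of intensity $\rho$ satisfies

$$
\mathrm E\sum_{p\in\mathcal N}f(p,\mathcal N)=\int\mathrm E f(p,\mathcal N\cup\{p\})\,\rho(dp)
$$

for measurable $f\ge0$. Counting the arrivals that make the configuration admissible gives

$$
1-H_t(\alpha)=\int_0^\alpha\mathrm E\,\nu(\mathcal P_\gamma)\,d\gamma,
$$

where $\mathcal P_\gamma$ is the set of $x\in(0,u)$ for which $\xi_\gamma\cup\{x\}$ is admissible and $\xi_\gamma$ is not.

List $\xi_\gamma$ as $u=x_0>x_1>\cdots$. Let $E_k$ be the event that $1<x_k-x_{k+1}\le2$ and all other gaps are at most one. These events are disjoint. On $E_k$ we have $\mathcal P_\gamma=[x_k-1,x_{k+1}+1]$, and outside their union $\mathcal P_\gamma$ is empty.

On $E_k$, set $y_j=x_j-1$ for $j\le k$ and $y_j=x_j$ for $j>k$. This maps $E_k$ bijectively onto the strictly decreasing admissible configurations with $y_0=m$. By (A.5), the density of $(x_1,\ldots,x_{k+1})$ divided by the density of the first $k+1$ points of $\eta_\gamma$ at $(y_1,\ldots,y_{k+1})$ is

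$$
(m/u)^\gamma\,\theta(y_1)\cdots\theta(y_k).
$$

The conditional laws of the remaining points agree. Listing $\eta_\gamma$ as $y_1>y_2>\cdots$, we obtain

$$
\mathrm E\,\nu(\mathcal P_\gamma)=(1-t)^\gamma\,\mathrm E\Bigl[\chi(\{m\}\cup\eta_\gamma)\sum_{k\ge0}\theta(y_1)\cdots\theta(y_k)\log\frac{1+y_{k+1}}{y_k}\Bigr].
$$

By (A.3), the sum equals $V(\eta_\gamma)-\log m$. ∎

### A.3 Proof of Theorem 2(a)

Couple the sets $\eta_\alpha$ so that they increase with $\alpha$, and let $\alpha<\alpha'$. The set $\{m\}\cup\eta_\alpha$ is admissible with positive probability, and $\eta_{\alpha'}$ almost surely has additional points. On that event, $Q(\eta_{\alpha'})>Q(\eta_\alpha)$. Thus $\phi$ is strictly increasing, and $\phi(\alpha)>\phi(\alpha/2)\ge0$.

As $\alpha\to\infty$, the probability of admissibility tends to one and the largest marked point tends to $m$ in probability. Hence $\phi(\alpha)\to h(m)-\log m=c_t/t$. The probability that $\xi_\alpha$ is admissible also tends to one, so $H_t(\infty)=0$. Lemma A.1 gives $H_t(0+)=1$.

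Appendix B shows that $\phi$ is log-concave, and therefore continuous. By Lemma A.1, $H_t$ is then continuously differentiable and $\phi_t=\phi$. ∎

## Appendix B. Log-Concavity: Proof of Theorem 2(b)

### B.1 Reduction to a Comparison of Counts

Fix $0<\varepsilon<\min\{1,m\}$ and let $\phi^\varepsilon(\alpha)=\mathrm E\,Q(\eta_\alpha\cap(\varepsilon,m))$. As $\varepsilon\to0$, the admissibility indicator eventually equals that of the full configuration, and $V$ converges by (A.1). Bounded convergence gives $\phi^\varepsilon\to\phi$ pointwise. It therefore suffices to prove that $\phi^\varepsilon$ is log-concave.

For an interval $I\subset(\varepsilon,m)$, define a measure on its finite subsets by

$$
\int f\,d\Lambda_I=\sum_{n\ge0}\frac{\alpha^n}{n!}\int_{I^n}f(\{y_1,\ldots,y_n\})\,\nu(dy_1)\cdots\nu(dy_n).
$$

This is the Poisson law multiplied by $e^{\alpha\nu(I)}$, so it factors over disjoint intervals. Write $\Lambda=\Lambda_{(\varepsilon,m)}$, and put

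$$
Z=\int Q\,d\Lambda=(m/\varepsilon)^\alpha\phi^\varepsilon(\alpha),\qquad Z_x=\int Q(\eta\cup\{x\})\,\Lambda(d\eta).
$$

The function $Z$ is an entire power series in $\alpha$. It is positive for $\alpha>0$, because (A.3) gives $Q>0$ when all gaps are less than one. We must show that $ZZ''\le(Z')^2$.

Let $N_x(\eta)$ be the number of points of $\eta$ below $x$. The series defining $\Lambda$ gives

$$
Z'=\int_\varepsilon^m Z_x\,\nu(dx),\qquad \int QN_x\,d\Lambda=\alpha\int_\varepsilon^xZ_{x'}\,\nu(dx').
$$

Similarly, $Z''$ is the integral of $Q(\eta\cup\{x,x'\})$ against $\Lambda(d\eta)\,\nu(dx)\,\nu(dx')$. Symmetry in $x$ and $x'$ yields

$$
\begin{aligned}
\alpha(Z')^2&=2\int_\varepsilon^m Z_x\Bigl\{\int QN_x\,d\Lambda\Bigr\}\nu(dx),\\
\alpha Z''&=2\int_\varepsilon^m\Bigl\{\int Q(\eta\cup\{x\})N_x(\eta)\,\Lambda(d\eta)\Bigr\}\nu(dx).
\end{aligned}
$$

It is thus enough to prove, for each $\alpha>0$ and $x\in(\varepsilon,m)$, that

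$$
Z\int Q(\eta\cup\{x\})N_x(\eta)\,\Lambda(d\eta)\le Z_x\int QN_x\,d\Lambda. \tag{B.1}
$$

This reduction is modeled on the classical comparison of the variance and mean of a renewal count (see Barlow & Proschan, 1975). We keep $\alpha$ fixed from here on.

### B.2 Integrating Out the Upper Points

For $x>0$, define the increasing affine map

$$
T_x(v)=\log x-\frac{\log(1+x)-v}{\theta(x)} .
$$

If $v\le\log(1+x)$, then

$$
T_x(v)\le\log x,\qquad \partial_xT_x(v)=\frac{\log(1+x)-v}{x^2}\ge0. \tag{B.2}
$$

A *chain* ending at $y\in(\varepsilon,m]$ is a finite set $C$ with maximum $m$ and minimum $y$ whose consecutive elements differ by at most one. We define two numbers for each chain. Start with $p(\{m\})=1$ and $\beta(\{m\})=\log m$. When a new minimum $x$ is appended, set

$$
p(C\cup\{x\})=\theta(x)p(C),\qquad \beta(C\cup\{x\})=T_x(\beta(C)). \tag{B.3}
$$

Induction using (A.2) and (B.2) shows that, for a chain ending at $y$ and a finite set $\zeta\subset(0,y)$,

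$$
V((C\setminus\{m\})\cup\zeta)-\log m=p(C)\{V(\zeta)-\beta(C)\},\qquad \beta(C)\le\log y. \tag{B.4}
$$

We have $0<p\le1$. Taking $\zeta=\varnothing$ shows that $p\beta$ is bounded.

For $y<m$, let $P(y)$ and $P(y)B(y)$ be the integrals of $p$ and $p\beta$ over chains ending at $y$, with the interior points integrated against $\Lambda_{(y,m)}$. Put $P(m)=1$ and $B(m)=\log m$. Then $P>0$, both $P$ and $PB$ are bounded, and $B(y)\le\log y$. Define

$$
Q_y(\zeta)=\chi(\{y\}\cup\zeta)\{V(\zeta)-B(y)\},\qquad \omega(dy)=P(y)\{\alpha\nu(dy)+\delta_m(dy)\},
$$

where $\omega$ is a measure on $(\varepsilon,m]$. By (A.4), $Q_y\ge0$.

Now split $\eta$ at $x$. Let $\zeta=\eta\cap(\varepsilon,x)$, and let $y$ be the smallest element of $\{m\}\cup\eta$ above $x$. For any nonnegative function $f$ of $\zeta$, (B.4) gives

$$
\begin{aligned}
\int Q(\eta)f(\zeta)\,\Lambda(d\eta)&=\int_{(x,m]}\Bigl\{\int Q_yf\,d\Lambda_{(\varepsilon,x)}\Bigr\}\omega(dy),\\
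\int Q(\eta\cup\{x\})f(\zeta)\,\Lambda(d\eta)&=P(x)\int Q_xf\,d\Lambda_{(\varepsilon,x)}.
\end{aligned} \tag{B.5}
$$

**Lemma B.1.** *The function $B$ is nondecreasing on $(\varepsilon,m]$.*

*Proof.* For $x<m$, let $I_x=(x,\min\{x+1,m\}]$, and write $\bar f(x)$ for the $\omega$-average of a function $f$ over $I_x$. Decompose a chain ending at $x$ by its second smallest element. Since $T_x$ is affine, (B.3) gives

$$
P(x)=\theta(x)\,\omega(I_x),\qquad B(x)=T_x(\bar B(x)). \tag{B.6}
$$

We solve this equation by iteration. Put $B_0(x)=\log x$. For $n\ge0$, put $B_{n+1}(m)=\log m$ and $B_{n+1}(x)=T_x(\bar B_n(x))$ for $x<m$. Each $PB_n$ is bounded by induction, so the averages exist.

Suppose that $B_n$ is nondecreasing and $B_n(x)\le\log x$ for all $x$. Both endpoints of $I_x$ are nondecreasing in $x$, so $\bar B_n$ is nondecreasing. Also, $\bar B_n(x)\le\log(1+x)$. For $x<x'<m$, (B.2) therefore gives

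$$
T_x(\bar B_n(x))\le T_{x'}(\bar B_n(x))\le T_{x'}(\bar B_n(x'))\le\log x'<\log m .
$$

Thus $B_{n+1}$ has the same two properties, and every $B_n$ is nondecreasing.

Let $e_n=P\,|B_n-B|$. We have $e_n(m)=0$, and $T_x$ has slope $1/\theta(x)$. Hence (B.6) implies $e_{n+1}(x)\le\alpha\int_x^me_n\,d\nu$. It follows that

$$
e_n(x)\le(\sup e_0)\,\frac{\{\alpha\log(m/x)\}^n}{n!}\longrightarrow0 .
$$

So $B$ is a pointwise limit of nondecreasing functions. ∎

### B.3 A Lattice Inequality for the Lower Points

Fix $x\in(\varepsilon,m)$ and an integer $n>x$. With $z_0=x$ and $z_{n+1}=0$, let

$$
D=\{z\in\mathbb R^n:\ 0\le z_j-z_{j+1}\le1\text{ for }0\le j\le n\}.
$$

The set $D$ is convex and has nonempty interior. Both $D$ and its interior are closed under the coordinatewise maximum $\vee$ and minimum $\wedge$. On $D$, define the continuous function

$$
A(z)=V(z_1,\ldots,z_n,0,\ldots)-B(x).
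$$

Since $B(x)\le\log x$, (A.3) shows that $A\ge0$ on $D$ and $A>0$ in its interior.

**Lemma B.2.** *The function $A$ is coordinatewise nondecreasing on $D$, and*

$$
A(z)A(z')\le A(z\vee z')A(z\wedge z')\qquad(z,z'\in D).
$$

*Proof.* By continuity, it suffices to work in the interior of $D$. Write $V_j=V(z_j,z_{j+1},\ldots)$. Differentiating (A.2) and using (A.4) gives

$$
\partial_jA=\pi_{j-1}\frac{V_{j+1}-\log z_j}{(1+z_j)^2}\ge0 .
$$

Since $D$ is convex, this proves monotonicity.

For $i<j$, the derivative $\partial_jA$ depends on $z_i$ only through the factor $\theta(z_i)$ in $\pi_{j-1}$. Thus $\partial_i\partial_jA=\partial_jA/\{z_i(1+z_i)\}$, and

$$
A\,\partial_i\partial_jA-\partial_iA\,\partial_jA=\frac{\partial_jA}{z_i(1+z_i)}\bigl[A-\pi_i(V_{i+1}-\log z_i)\bigr].
$$

By (A.3), the bracket equals

$$
\log x-B(x)+\sum_{k=0}^{i-1}\pi_k\log\frac{1+z_{k+1}}{z_k}\ge0 .
$$

Hence $\partial_i\partial_j\log A\ge0$ whenever $i\ne j$.

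The vectors $z-(z\wedge z')$ and $z'-(z\wedge z')$ are nonnegative and have disjoint supports, so the mixed derivative of $\log A$ in these two directions is nonnegative. The parallelogram with vertices $z\wedge z'$, $z$, $z'$ and $z\vee z'$ lies in the interior of $D$. Integrating the mixed derivative over it proves the inequality. ∎

### B.4 Completion of the Proof

We use the four functions theorem of Ahlswede and Daykin (1978), in the form given by Karlin and Rinott (1980, Theorem 2.1). If nonnegative Borel functions on $\mathbb R^n$ satisfy

$$
f_1(z)f_2(z')\le f_3(z\vee z')f_4(z\wedge z')\quad\text{for all }z,z',
$$

then $\int f_1\int f_2\le\int f_3\int f_4$ for every product of $\sigma$-finite measures.

Encode a subset of $(\varepsilon,x)$ with at most $n$ points as a nonincreasing vector in $\mathbb R^n$, padded with zeros. On these subsets, $\Lambda_{(\varepsilon,x)}$ becomes the product measure $(\delta_0+\alpha\nu|_{(\varepsilon,x)})^{\otimes n}$ restricted to nonincreasing vectors. The count $N_x$ becomes the number $N$ of positive coordinates.

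Fix $y\in(x,m]$ and put $d=B(y)-B(x)$. By Lemma B.1, $d\ge0$. In this encoding, $Q_x$ and $Q_y$ are the nonnegative functions

$$
Q_x=\mathbf 1_D\,A,\qquad Q_y=\mathbf 1_D\,\mathbf 1(z_1\ge y-1)\,(A-d).
$$

For $z,z'\in D$, the two parts of Lemma B.2 give

$$
\{A(z)-d\}A(z')\le A(z\vee z')A(z\wedge z')-d\,A(z\wedge z').
$$

The condition $z_1\ge y-1$ passes from $z$ to $z\vee z'$. Therefore

$$
Q_y(z)Q_x(z')\le Q_y(z\vee z')Q_x(z\wedge z')\qquad(z,z'\in\mathbb R^n).
$$

Since $N(z')\le N(z\vee z')$, the four functions theorem applies to $(f_1,f_2,f_3,f_4)=(Q_y,\,Q_xN,\,Q_yN,\,Q_x)$. Letting $n\to\infty$ by monotone convergence gives

$$
\int Q_y\int Q_xN_x\le\int Q_yN_x\int Q_x ,
$$

with all four integrals taken against $\Lambda_{(\varepsilon,x)}$.

Multiply by $P(x)$ and integrate over $y\in(x,m]$ against $\omega$. By (B.5), the result is (B.1). Thus $\phi^\varepsilon$ is log-concave, and so is $\phi$. ∎

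## Appendix C. Averaging over the Hyperprior

### C.1 Gamma Hyperpriors with a Fixed Anchor

The next lemma uses the sign-change method of Karlin and Novikoff (1963).

**Lemma C.1.** *Let $q$ be an anchor, let $0<S<1$, and let $\psi$ be continuous and strictly concave on $[0,1]$. For each $a>0$, exactly one rate $b(a)$ gives $\mathrm E\,q(\alpha)=S$ under $\mathrm{Gamma}(a,b(a))$. Along this family, $\mathrm E\,\psi(q(\alpha))$ is continuous and strictly increasing in $a$. It tends to $(1-S)\psi(0)+S\psi(1)$ as $a\to0$, and to $\psi(S)$ as $a\to\infty$.*

*Proof.* The expectation $\mathrm E_{a,b}\,q(\alpha)$ is jointly continuous in $(a,b)$ and increases strictly from 0 to 1 with $b$. Hence $b(a)$ exists, is unique and is continuous. Continuity of $\mathrm E\,\psi(q(\alpha))$ follows.

Let $a<a'$, and let $p_a$ and $p_{a'}$ be the corresponding densities. The function $\log(p_{a'}/p_a)$ is strictly concave and tends to $-\infty$ at zero. Thus $\Delta=p_{a'}-p_a$ is positive on an interval $(\alpha_1,\alpha_2)$ with $\alpha_1>0$, and negative outside its closure. We have $\int\Delta=\int q\Delta=0$. This forces $\alpha_2<\infty$, since otherwise $\int\{q-q(\alpha_1)\}\Delta<0$.

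Let $\ell$ be the affine function that agrees with $\psi$ at $q(\alpha_1)$ and $q(\alpha_2)$. By strict concavity, $(\psi-\ell)\circ q$ has the same sign as $\Delta$. Therefore

$$
\int(\psi\circ q)\,\Delta=\int\{(\psi-\ell)\circ q\}\,\Delta>0,
$$

which proves strict monotonicity.

Whatever the rate, the density of $\log\alpha$ is at most $a^ae^{-a}/\Gamma(a)$, which tends to zero as $a\to0$. The law of $q(\alpha)$ then concentrates near $\{0,1\}$ while keeping mean $S$. It therefore converges to the Bernoulli law with mean $S$.

As $a\to\infty$, we have $\alpha/\mathrm E(\alpha)\to1$ in probability. Along any subsequence on which $\mathrm E(\alpha)$ converges in $[0,\infty]$, the variable $q(\alpha)$ converges in probability to a constant. That constant must be $S$. This proves both limits. ∎

### C.2 Proof of Theorem 1

For any anchor $q$, let $g=H_t\circ q^{-1}$. This function is continuous on $[0,1]$, with $g(0)=0$ and $g(1)=1$. With $X=q(\alpha)$,

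$$
\Pr(W_{\max}>t)=\mathrm E\,g(X),\qquad g'(q(\alpha))=\frac{-H_t'(\alpha)}{-q'(\alpha)}. \tag{C.1}
$$

For $q(\alpha)=(1-r)^\alpha$, the derivative is $e^{(c_r-c_t)\alpha}\phi_t(\alpha)/c_r$. If $r\ge t$, Theorem 2(a) shows that this is strictly increasing in $\alpha$. Since $q$ decreases, $g$ is strictly concave.

Now $0<X<1$, so $g(X)>X$, which gives the lower bound in (2.1). Jensen's inequality gives $\mathrm E\,g(X)\le g(S)=H_t(\alpha_S)$, with equality exactly when $X$ is constant. Lemma C.1 with $\psi=g$ gives the statement about Gamma hyperpriors.

When $r=t$, Theorem 2(a) gives $0<g'<1/t$ on $(0,1)$. Hence $g(S)<\min\{1,S/t\}$. ∎

### C.3 Proof of Theorem 3

We compute the concave envelope of $g$, following the geometric approach to moment problems (Kemperman, 1968).

The function $-q'(\alpha)=\int xe^{-\alpha x}\lambda(dx)$ is log-convex by Hölder's inequality. By Theorem 2(b) and (C.1), $g'(q(\alpha))$ is log-concave in $\alpha$, and hence unimodal. There is therefore an $s_0\in[0,1]$ such that $g$ is convex on $[0,s_0]$ and concave on $[s_0,1]$.

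The function $sg'(s)-g(s)$ is nonnegative on $(0,s_0)$ and nonincreasing on $(s_0,1)$. So for some $s_+\in[s_0,1]$, it is nonnegative on $(0,s_+)$ and nonpositive on $(s_+,1)$. In particular, $g(s)/s$ is unimodal with mode $s_+$.

Define $\hat g$ by replacing $g$ with its chord on $[0,s_+]$. Then $\hat g\ge g$. If $0<s_+<1$, the chord has slope $g(s_+)/s_+=g'(s_+)$, so $\hat g$ is concave. Concavity is immediate when $s_+$ is 0 or 1. With $s^*=\max\{S,s_+\}$, Jensen's inequality gives

$$
\mathrm E\,g(X)\le\hat g(S)=S\,\frac{g(s^*)}{s^*}=S\max_{S\le s\le1}\frac{g(s)}s .
$$

This is the upper endpoint in (3.1).

To see that it is sharp, let $X^*$ equal $s^*$ with probability $S/s^*$ and zero otherwise. For $0<\delta<1$, the variable $X_\delta=(1-\delta)X^*+\delta S$ lies in $(0,1)$ and has mean $S$. The law of $q^{-1}(X_\delta)$ is thus a hyperprior satisfying the constraint. As $\delta\to0$, we have $\mathrm E\,g(X_\delta)\to\hat g(S)$.

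The function $\tilde g(s)=1-g(1-s)$ is also convex and then concave, with $\tilde g(0)=0$. Applying the same argument to $\tilde g$ and $1-X$ gives the lower endpoint, its sharpness, and unimodality of the other ratio. Finally, mixing hyperpriors preserves the constraint, so the attainable values form an interval. ∎

### C.4 Proof of Theorem 4

Lee (2026, Appendix A) showed that $\mathrm E(K_J^2\mid\alpha)$ is a strictly convex function of $\kappa_J(\alpha)$ when $J\ge3$. We recall the calculation.

For $1\le i\le J-1$, let $d_i=i/(\alpha+i)^2$, so that $\kappa_J'=\sum d_i$. Let $R$ take the value $1/(\alpha+i)$ with probability $d_i/\kappa_J'$. The derivative of $v_J+\kappa_J^2$ with respect to $\kappa_J$ is $1+2\kappa_J-2\alpha\,\mathrm E(R)$. It is strictly increasing, because

$$
\frac{d}{d\alpha}\{\alpha\,\mathrm E(R)\}=\frac{\sum d_i^2}{\sum d_i}-2\alpha\,\mathrm{Var}(R)<\sum d_i=\kappa_J'.
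$$

Now take the anchor $q=(J-\kappa_J)/(J-1)$ and $S=(J-\mu)/(J-1)$. Define $\psi$ by $\psi(q(\alpha))=-\mathrm E(K_J^2\mid\alpha)$. It is strictly concave and extends continuously to $[0,1]$, with $\psi(0)=-J^2$ and $\psi(1)=-1$.

By Lemma C.1, the Gamma hyperpriors with count mean $\mu$ are indexed by $a\in(0,\infty)$. Along this family, $\mathrm{Var}(K_J)$ is continuous and strictly decreasing. Its limit as $a\to0$ is

$$
(1-S)J^2+S-\mu^2=(\mu-1)(J-\mu),
$$

and its limit as $a\to\infty$ is $v_J(\alpha^*)$. Each variance strictly between these limits is therefore attained exactly once, and no other variance is attained. ∎
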